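\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\group}[1]{\mathrm{#1}}
\newcommand{\mon}{\vec{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Wg}{\operatorname{Wg}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\gn}[1]{\|\nabla #1\|_\infty}

\begin{document}

\title[Heat Flow and the HCIZ and BGW Integrals]{Heat Flow and the Complex Asymptotics of the HCIZ and BGW Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Objective}
This paper gives a short proof that the Harish-Chandra/Itzykson-Zuber (HCIZ) and Br\'ezin-Gross-Witten (BGW) integrals,
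\begin{equation*}
	I_N = \int_{\group{U}(N)} e^{zN \Tr AUBU^{-1}} \dd U
	\quad\text{and}\quad
	J_N = \int_{\group{U}(N)} e^{zN \Tr (AU+BU^{-1})} \dd U,
\end{equation*}
have topological expansions when the coupling $z$ and the $N \times N$ matrices $A,B$ are complex. This is the main theorem of Novak's paper \cite{Novak20}. All integrals over groups are taken against Haar probability measure.

The coefficients of the expansions count walks. A \emph{monotone walk} of length $r$ from $\sigma$ to $\rho$ in the symmetric group $\group{S}(d)$ is a factorization
\begin{equation*}
	\rho = \sigma\,(s_1\ t_1) \cdots (s_r\ t_r), \qquad s_i<t_i, \quad t_1 \leq \dots \leq t_r.
\end{equation*}
It is \emph{transitive} if $\sigma$ and the $r$ transpositions generate a transitive subgroup. In that case, if $\sigma$ and $\rho$ have cycle types $\alpha$ and $\beta$, with $\ell(\alpha)$ and $\ell(\beta)$ parts, the Riemann-Hurwitz formula gives
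\begin{equation}
\label{eqn:RH}
	r = 2g-2+\ell(\alpha)+\ell(\beta)
\end{equation}
for an integer $g \geq 0$. The number of transitive monotone walks with given $g,\alpha,\beta$ is the monotone double Hurwitz number $\mon_g(\alpha,\beta)$, and $\mon_g(\beta)=\mon_g(1^d,\beta)$ is the monotone single Hurwitz number. Put $C=AB$ and $p_\alpha(A)=\prod_i \Tr A^{\alpha_i}$, and define the genus $g$ free energies
\begin{align*}
	F_N^{(g)} &= \sum_{d=1}^\infty \frac{z^d}{d!} \sum_{\alpha,\beta \vdash d}
	\frac{p_\alpha(A)}{N^{\ell(\alpha)}} \frac{p_\beta(B)}{N^{\ell(\beta)}}
	(-1)^{\ell(\alpha)+\ell(\beta)} \mon_g(\alpha,\beta), \\
	G_N^{(g)} &= \sum_{d=1}^\infty \frac{z^{2d}}{d!} \sum_{\beta \vdash d}
	\frac{p_\beta(C)}{N^{\ell(\beta)}} (-1)^{d+\ell(\beta)} \mon_g(\beta).
\end{align*}

\begin{thm}[{\cite[Theorem 1.4]{Novak20}}]
\label{thm:Main}
For every $M \geq 0$ there is an $\varepsilon_M>0$ with the following property. Let $|z| \leq \varepsilon_M$. In the HCIZ case let $A$ and $B$ have spectral radius at most $M$, and in the BGW case let $C$ have spectral radius at most $M^2$. Then all the free energies converge absolutely to analytic functions of $z$ and the eigenvalues, and for each $k \geq 0$,
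\begin{equation*}
	I_N = e^{\sum_{g=0}^k N^{2-2g}F_N^{(g)} + o(N^{2-2k})}
	\quad\text{and}\quad
	J_N = e^{\sum_{g=0}^k N^{2-2g}G_N^{(g)} + o(N^{2-2k})}
\end{equation*}
as $N \to \infty$, uniformly in $z,A,B$.
\end{thm}

The hypothesis on $C$ describes the domain on which the BGW integral is treated in \cite[Section 4]{Novak20}, and it holds whenever $A$ and $B$ have operator norm at most $M$. The introduction of \cite{Novak20} mentions only the spectral radii of $A$ and $B$, but for $J_N$ this cannot be taken literally. Indeed, let $A$ be $t$ times the $(1,2)$ matrix unit and $B$ the $(2,1)$ matrix unit. Both are nilpotent, yet
\begin{equation*}
	J_N = \sum_{d=0}^\infty \frac{(N-1)!\,(tz^2N^2)^d}{d!\,(N+d-1)!}
\end{equation*}
is a Bessel function, which for any $z \neq 0$ vanishes at some $t$.

\subsection{Results}
The proof has three parts, and treats the two integrals together. We let $(Z_N,E_N^{(g)},m)$ stand for either $(I_N,F_N^{(g)},1)$ or $(J_N,G_N^{(g)},2)$, and write
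\begin{equation*}
	E_N^{(g)} = \sum_{d=1}^\infty E_{g,d}\, z^{md}.
\end{equation*}
The logarithm of an integral always means the branch which vanishes at $z=0$.

\subsubsection{Exact formulas}
Section \ref{sec:Exact} computes the first few Maclaurin coefficients of $\log Z_N$. This part is known \cite{GGN3,Novak20}, and we include its brief proof.

\begin{thm}
\label{thm:Exact}
For any $N,A,B$, we have
\begin{equation*}
	\log Z_N = \sum_{d=1}^N z^{md} \sum_{g=0}^\infty N^{2-2g}E_{g,d} + O(z^{mN+1})
\end{equation*}
as $z \to 0$, and the sums over $g$ converge absolutely.
\end{thm}

\subsubsection{Stable bounds}
Section \ref{sec:Stable} contains the one estimate on which everything else rests. It bounds cumulants of all orders in all dimensions. For a smooth function $f \colon \group{SU}(N) \to \C$, let $\nabla f(U)$ be the traceless complex matrix determined by
\begin{equation*}
	D_Xf(U) := \frac{\mathrm{d}}{\mathrm{d}s} f(Ue^{sX})\Big|_{s=0} = -\Tr X\nabla f(U), \qquad X \in \su(N).
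\end{equation*}
We write $\|\cdot\|$ for the \emph{operator} norm, and $\gn{f} = \max_U \|\nabla f(U)\|$.

\begin{thm}
\label{thm:Cumulants}
Let $f \colon \group{SU}(N) \to \C$ be a polynomial of degree at most two in the entries of $U$ and $\overline{U}$, with $|f| \leq N$ and $\gn{f} \leq 1$. Then the coefficients of the Maclaurin series
\begin{equation*}
	\log \int_{\group{SU}(N)} e^{zNf(U)} \dd U = \sum_{n=1}^\infty \kappa_n z^n
\end{equation*}
satisfy $|\kappa_n| \leq 64^n N^2$ for all $n \geq 1$.
\end{thm}

\subsubsection{Functional asymptotics}
Section \ref{sec:Functional} uses Theorem \ref{thm:Cumulants} twice. The first use shows that the terms of $\log Z_N$ which Theorem \ref{thm:Exact} does not reach are exponentially small. The second, at one well-chosen complex spectrum, bounds the monotone Hurwitz numbers of all genera at once. The outcome is an explicit form of Theorem \ref{thm:Main}.

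\begin{thm}
\label{thm:Explicit}
Let $|z| \leq \varepsilon := 2^{-17}$. Suppose that the eigenvalues of $A$ and $B$ (for HCIZ), or of $C$ (for BGW), lie in the closed unit disc. Then each $E_N^{(g)}$ converges absolutely and is analytic on this polydisc, $Z_N$ does not vanish there, and for all $N \geq 1$ and $k \geq 0$,
\begin{equation*}
	\bigg| \log Z_N - \sum_{g=0}^k N^{2-2g}E_N^{(g)} \bigg| \leq \frac{(2k+2)!}{N^{2k}}.
\end{equation*}
\end{thm}

To deduce Theorem \ref{thm:Main}, we may assume $M \geq 1$. Replace $(z,A,B)$ with $(M^2z,A/M,B/M)$ for HCIZ, and with $(Mz,A/M,B/M)$ for BGW. This changes neither the integrals nor the free energies, so $\varepsilon_M=\varepsilon/M^2$ will do.

\subsection{Context}
The large $N$ problem for these integrals goes back to \cite{BG,GW,IZ}. For real parameters, leading asymptotics were obtained in \cite{GZ,CGM}, and expansions to all orders in \cite{GN}. For complex parameters, the obstacle is that $Z_N$ might have zeros approaching $z=0$. Goulden, Guay-Paquet and Novak \cite{GGN3} proved the HCIZ case of Theorem \ref{thm:Exact}, and showed that the leading asymptotics follow if there are no such zeros.

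The argument of \cite{Novak20} starts from character expansions and follows their coefficients up to degree of order $N^2$, using the law of large numbers for longest increasing subsequences and the Plancherel limit shape. It then applies a topological factorization and the Borel-Carath\'eodory inequality. It also imports the convergence of monotone Hurwitz generating functions from \cite{GGN5}, which depends on the structure theory of \cite{GGN2}. Novak's later treatment \cite{Novak22} again works with character expansions truncated at degree of order $N^2$. None of these ingredients is used below. Apart from basic calculus on $\group{SU}(N)$ and \eqref{eqn:RH}, we quote only the Weingarten formula, an identity of Jucys, the exponential formula, and Bernstein's inequality.

The method of Section \ref{sec:Stable} has several sources. Majorizing the logarithm of a solution of the heat equation, order by order, is the approach of Brydges and Kennedy \cite{BK} to Mayer expansions. Decay of gradients under positive Ricci curvature is the principle of Bakry and \'Emery \cite{BE}, and we obtain it in operator norm from a maximum principle in the manner of Hamilton \cite{Hamilton}. At real coupling, the curvature of $\group{SU}(N)$ was applied to lattice gauge theory by Shen, Zhu and Zhu \cite{SZZ}, and Nissim \cite{Nissim} treated $\group{U}(N)$ by separating off its center, as we also do. The point added here is that Bernstein's inequality closes the Brydges-Kennedy recursion in operator norm, with constants independent of $N$.

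\section{Exact Formulas}
\label{sec:Exact}

Here we reduce to diagonal matrices and prove Theorem \ref{thm:Exact}.

\subsection{Diagonal fields}
Let $a_i,b_i,c_i$ be the eigenvalues of $A,B,C$.

\begin{lem}
\label{lem:Diagonal}
Replacing $(A,B)$ with $(\diag(a_i),\diag(b_i))$ does not change $I_N$. Replacing $(A,B)$ with $(1,\diag(c_i))$ does not change $J_N$.
\end{lem}

\begin{proof}
For unitary $S$ and $T$, invariance of Haar measure gives
\begin{equation*}
	I_N(SAS^{-1},TBT^{-1}) = I_N(A,B), \qquad J_N(SAT,T^{-1}BS^{-1}) = J_N(A,B).
\end{equation*}
A holomorphic function on $\group{GL}_N(\C)$ which is constant on $\group{U}(N)$ is constant, so these identities hold for all invertible $S,T$. If $A$ is invertible, the choice $T=(SA)^{-1}$ gives $J_N(A,B)=J_N(1,SCS^{-1})$. This proves the lemma on the dense set where $A$ is invertible and $A,B,C$ are diagonalizable, and the general case follows by continuity.
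\end{proof}

From now on, $A$ and $B$ are taken in this diagonal form.

\subsection{Basic integrals}
Let $d \leq N$. The Weingarten formula \cite{CS} states that, for any maps $i,j,i',j' \colon \{1,\dots,d\} \to \{1,\dots,N\}$,
\begin{equation*}
	\int_{\group{U}(N)} \prod_{l=1}^d U_{i(l)j(l)} \overline{U_{i'(l)j'(l)}} \dd U
	= \sum_{\sigma,\rho \in \group{S}(d)} \delta_{i,i'\sigma}\,\delta_{j,j'\rho} \Wg(\sigma^{-1}\rho).
\end{equation*}
Here $\sum_\pi \Wg(\pi)\pi$ is the inverse in $\C\group{S}(d)$ of $\sum_\pi N^{\ell(\pi)}\pi$, and $\ell(\pi)$ is the number of cycles of $\pi$. Write $p_\pi=p_\alpha$ when $\pi$ has cycle type $\alpha$. Expanding the traces and summing over indices, we get
\begin{equation}
\label{eqn:Moments}
\begin{split}
	\int_{\group{U}(N)} (\Tr AUBU^{-1})^d \dd U &= \sum_{\sigma,\rho} p_\sigma(A)p_\rho(B)\Wg(\sigma^{-1}\rho), \\
	\int_{\group{U}(N)} (\Tr U)^d(\Tr CU^{-1})^d \dd U &= d!\sum_{\rho} p_\rho(C)\Wg(\rho).
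\end{split}
\end{equation}
With unequal exponents the second integral is zero, as one sees on multiplying $U$ by a scalar.

The identity of Jucys \cite{Jucys} reads
\begin{equation*}
	\sum_{\pi \in \group{S}(d)} N^{\ell(\pi)}\pi = \prod_{t=1}^d \Big( N+\sum_{s<t}(s\ t) \Big),
\end{equation*}
and the factors commute. Since $t-1<N$, each factor is inverted by an absolutely convergent geometric series. Hence, as observed in \cite{Novak10},
\begin{equation}
\label{eqn:Walks}
	N^d\Wg(\sigma^{-1}\rho) = \sum_{\text{monotone walks } \sigma \to \rho} (-N)^{-\text{length}},
\end{equation}
and this sum converges absolutely.

\subsection{Connected walks}
\begin{proof}[Proof of Theorem \ref{thm:Exact}]
Give a monotone walk of length $r$ from $\sigma$ to $\rho$ in $\group{S}(d)$ the weight
\begin{equation*}
	p_\sigma(A)p_\rho(B)(-N)^{-r} \quad\text{(HCIZ)}, \qquad
	\delta_{\sigma,\mathrm{id}}N^d p_\rho(C)(-N)^{-r} \quad\text{(BGW)}.
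\end{equation*}
By \eqref{eqn:Moments} and \eqref{eqn:Walks}, $Z_N$ is a power series in $z^m$, and for $d \leq N$ its coefficient of $z^{md}/d!$ is the total weight of the monotone walks in $\group{S}(d)$.

The orbits of the group generated by $\sigma$ and the steps split a monotone walk into transitive monotone walks, and the weight is multiplicative under this splitting. Conversely, transitive monotone walks on the blocks of a partition of $\{1,\dots,d\}$ have exactly one monotone interleaving, because steps from different blocks have different labels $t_i$. By the exponential formula \cite[Section 5.1]{Stanley}, the coefficient of $z^{md}/d!$ in $\log Z_N$ is therefore, for $d \leq N$, the total weight of the transitive monotone walks. By \eqref{eqn:RH}, this is $d!\sum_g N^{2-2g}E_{g,d}$.
\end{proof}

\section{Stable Bounds}
\label{sec:Stable}

We now prove Theorem \ref{thm:Cumulants}. The heat flow carries $e^{zNf}$ to its integral, and we follow the gradient of its logarithm along the way.

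\subsection{Heat flow}
Let $\mathcal{P}_n$ be the finite-dimensional space of functions on $\group{SU}(N)$ given by complex polynomials of degree at most $n$ in the entries of $U$ and $\overline{U}$. Fix a basis $(X_\mu)$ of $\su(N)$ with $-\Tr X_\mu X_\nu=\delta_{\mu\nu}$, and put $D_\mu=D_{X_\mu}$. Then $\nabla f=\sum_\mu (D_\mu f)X_\mu$. Set
\begin{equation*}
	\Delta = \sum_\mu D_\mu^2, \qquad
	\Gamma(f,h) = \sum_\mu (D_\mu f)(D_\mu h) = -\Tr (\nabla f\, \nabla h).
\end{equation*}
On matrix-valued functions, $D_\mu$ and $\Delta$ act entrywise. We use the standard facts that $[D_X,D_Y]=D_{[X,Y]}$, that the Casimir operator $\Delta$ commutes with every $D_X$, and that
\begin{equation}
\label{eqn:Casimir}
	\sum_\mu [X_\mu,[X_\mu,Y]] = -2NY \qquad\text{whenever } \Tr Y=0.
\end{equation}
The operator $\Delta$ preserves $\mathcal{P}_n$, where it is self-adjoint and nonpositive for the $L^2$ inner product, and its kernel consists of the constants. So the matrix exponential
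\begin{equation*}
	P_t = e^{t\Delta/N}, \qquad t \geq 0,
\end{equation*}
preserves $\mathcal{P}_n$, preserves integrals, and satisfies $P_tf \to \int f$ as $t \to \infty$.

\subsection{Gradient decay}
The first of our two lemmas expresses the positive curvature of $\group{SU}(N)$.

\begin{lem}
\label{lem:Decay}
For $f \in \mathcal{P}_n$ and $t \geq 0$, we have $\gn{P_tf} \leq e^{-t/2}\gn{f}$.
\end{lem}

\begin{proof}
Let $V=\nabla h$ be any gradient. Then $D_{[X_\mu,X_\nu]}h=\Tr X_\nu[X_\mu,V]$, so antisymmetrizing in $\mu,\nu$ and using \eqref{eqn:Casimir} gives
\begin{equation*}
	\sum_\mu [X_\mu,D_\mu V]
	= \frac12\sum_{\mu,\nu} (D_{[X_\mu,X_\nu]}h)\,[X_\mu,X_\nu]
	= -\frac12\sum_\mu [X_\mu,[X_\mu,V]] = NV.
\end{equation*}
Consequently,
\begin{equation}
\label{eqn:Bochner}
\begin{split}
	&\sum_\mu \frac{\mathrm{d}^2}{\mathrm{d}s^2}\Big|_{s=0} e^{sX_\mu/2}\,V(Ue^{sX_\mu})\,e^{-sX_\mu/2} \\
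	&\qquad = \Delta V + \sum_\mu [X_\mu,D_\mu V] + \frac14\sum_\mu [X_\mu,[X_\mu,V]]
	= \Delta V+\frac{N}{2}V.
\end{split}
\end{equation}

Fix $c<1/2$ and $T>0$. The gradient $V_t=e^{ct}\nabla P_tf$ satisfies $\partial_tV_t=N^{-1}\Delta V_t+cV_t$. Let $L$ be the maximum of $\operatorname{Re} u^*V_t(U)v$ over $t \in [0,T]$, $U \in \group{SU}(N)$, and unit vectors $u,v \in \C^N$.

Suppose that $L>\gn{f}$. Then the maximum is attained at some $(t,U,u,v)$ with $t>0$, and the time derivative there is nonnegative. Since $e^{-sX_\mu/2}u$ and $e^{-sX_\mu/2}v$ are again unit vectors, the second derivative test and \eqref{eqn:Bochner} give $\operatorname{Re} u^*\Delta V_t(U)v \leq -NL/2$. Thus
\begin{equation*}
	0 \leq \operatorname{Re} u^*\partial_tV_t(U)v \leq (c-\tfrac12)L<0,
\end{equation*}
which is absurd. Hence $e^{cT}\gn{P_Tf} \leq \gn{f}$, and we let $c$ increase to $1/2$.
\end{proof}

\subsection{Bernstein bound}
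The gradient of $\Gamma(f,h)$ involves second derivatives. Our second lemma trades one derivative for a factor of the degree.

\begin{lem}
\label{lem:Bernstein}
For $f \in \mathcal{P}_n$ and $h \in \mathcal{P}_{n'}$, we have
\begin{equation*}
	\gn{\Gamma(f,h)} \leq 2(n+n')\gn{f}\gn{h}.
\end{equation*}
\end{lem}

\begin{proof}
Bernstein's inequality \cite[Chapter 11]{Boas} states that if $\psi(s)$ is a finite linear combination of exponentials $e^{i\lambda s}$ with $\lambda \in [-\Lambda,\Lambda]$, then $\sup_{\mathbb{R}}|\psi'| \leq \Lambda\sup_{\mathbb{R}}|\psi|$. For $q \in \mathcal{P}_n$ and $X \in \su(N)$, the function $q(Ue^{sX})$ has this form with $\Lambda=n\|X\|$. Therefore $|D_Xq| \leq n\|X\|\max|q|$.

At a given point $U$, write $\nabla h(U)=X+iY$ with $X,Y \in \su(N)$. As $X$ and $iY$ are the skew-Hermitian and Hermitian parts of $\nabla h(U)$, both have norm at most $\gn{h}$. Since $\Gamma(q,h)(U)=D_Xq(U)+iD_Yq(U)$, we obtain
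\begin{equation}
\label{eqn:Bernstein}
	|\Gamma(q,h)| \leq 2n\gn{h}\max|q|, \qquad q \in \mathcal{P}_n.
\end{equation}

We have $2\Gamma(f,h)=\Delta(fh)-f\Delta h-h\Delta f$, and each $D_\mu$ is a derivation commuting with $\Delta$. So, for unit vectors $u,v$,
\begin{equation*}
	u^*\nabla\Gamma(f,h)v = \Gamma(u^*(\nabla f)v,h)+\Gamma(u^*(\nabla h)v,f).
\end{equation*}
The function $u^*(\nabla f)v$ lies in $\mathcal{P}_n$ and is bounded by $\gn{f}$, and likewise for $h$. Apply \eqref{eqn:Bernstein} to both terms.
\end{proof}

\subsection{Catalan majorant}
\begin{proof}[Proof of Theorem \ref{thm:Cumulants}]
Define functions $\phi_n(t)$ on $\group{SU}(N)$ by the following identity of formal power series in $z$:
\begin{equation*}
	\sum_{n=0}^\infty \frac{(zN)^n}{n!}P_t(f^n) = \exp\Big( N\sum_{n=1}^\infty \phi_n(t)z^n \Big).
\end{equation*}
Then $\phi_n(t)$ is a fixed linear combination of products $\prod_j P_t(f^{n_j})$ with $\sum_j n_j=n$. It therefore lies in $\mathcal{P}_{2n}$, and $N\phi_n(t) \to \kappa_n$ as $t \to \infty$. Moreover, $\phi_1(t)=P_tf$, and $\phi_n(0)=0$ for $n \geq 2$. The left side solves the heat equation and $\Delta e^{\psi}=(\Delta\psi+\Gamma(\psi,\psi))e^\psi$, so
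\begin{equation}
\label{eqn:HJ}
	\partial_t\phi_n = \frac1N\Delta\phi_n+\sum_{j=1}^{n-1}\Gamma(\phi_j,\phi_{n-j}).
\end{equation}

Let $\gamma_1=1$ and $\gamma_n=16\sum_{j=1}^{n-1}\gamma_j\gamma_{n-j}$. Thus $\gamma_n$ is $16^{n-1}$ times the Catalan number $\frac1n\binom{2n-2}{n-1}$, and $\gamma_n \leq 64^{n}$. We claim that
\begin{equation}
\label{eqn:Majorant}
	\gn{\phi_n(t)} \leq \gamma_n\, e^{-t/2}(1-e^{-t/2})^{n-1}.
\end{equation}
For $n=1$ this is Lemma \ref{lem:Decay}. For $n \geq 2$, variation of constants in \eqref{eqn:HJ} gives
\begin{equation}
\label{eqn:Duhamel}
	\phi_n(t) = \sum_{j=1}^{n-1}\int_0^t P_{t-s}\,\Gamma(\phi_j(s),\phi_{n-j}(s)) \dd s.
\end{equation}
By Lemmas \ref{lem:Decay} and \ref{lem:Bernstein} and induction on $n$,
\begin{align*}
	\gn{\phi_n(t)} &\leq \int_0^t e^{-(t-s)/2}\cdot 4n\cdot\frac{\gamma_n}{16}\,e^{-s}(1-e^{-s/2})^{n-2} \dd s \\
	&= \frac{n}{2(n-1)}\,\gamma_n\, e^{-t/2}(1-e^{-t/2})^{n-1}.
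\end{align*}
Since $n \leq 2(n-1)$, this proves \eqref{eqn:Majorant}.

Finally, integrate \eqref{eqn:Duhamel} over $\group{SU}(N)$ and let $t \to \infty$. The trace formula for $\Gamma$ shows that $|\Gamma(\phi_j,\phi_{n-j})| \leq N\gn{\phi_j}\gn{\phi_{n-j}}$, so for $n \geq 2$,
\begin{equation*}
	|\kappa_n| \leq N^2\,\frac{\gamma_n}{16}\int_0^\infty e^{-s} \dd s \leq 64^nN^2.
\end{equation*}
For $n=1$ we have $|\kappa_1|=N|\int f| \leq N^2$.
\end{proof}

\section{Functional Asymptotics}
\label{sec:Functional}

It remains to deduce Theorem \ref{thm:Explicit} from Theorems \ref{thm:Exact} and \ref{thm:Cumulants}.

\subsection{Polynomial approximation}
Let $T_N$ be the sum of the terms of degree less than $N$ in the Maclaurin series of $\log Z_N$ as a function of $z$.

\begin{prop}
\label{prop:Truncation}
Under the hypotheses of Theorem \ref{thm:Explicit}, we have $Z_N \neq 0$ and
\begin{equation*}
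	|\log Z_N-T_N| \leq \tfrac14N^2e^{-N}.
\end{equation*}
\end{prop}

\begin{proof}
By Lemma \ref{lem:Diagonal}, we may assume $\|A\|,\|B\| \leq 1$. Let $f(U)$ be $\Tr AUBU^{-1}$ or $\Tr(AU+BU^{-1})$, as appropriate. For $w \in \group{U}(1)$ and $U \in \group{SU}(N)$, put $f_w(U)=f(wU)$, so that
\begin{equation*}
	Z_N = \int_{\group{U}(1)}\int_{\group{SU}(N)} e^{zNf_w(U)} \dd U \dd w.
\end{equation*}
Differentiation shows that $-\nabla f_w$ is the traceless part of $[B,U^{-1}AU]$ or of $wAU-w^{-1}U^{-1}B$. Thus $\gn{f_w} \leq 4$, and clearly $|f_w| \leq 2N$. Theorem \ref{thm:Cumulants}, applied to $f_w/4$, gives
\begin{equation}
\label{eqn:Slices}
	\int_{\group{SU}(N)} e^{zNf_w(U)} \dd U = \exp\sum_{n=1}^\infty \kappa_n(w)z^n,
	\qquad |\kappa_n(w)| \leq 2^{8n}N^2.
\end{equation}
The equality holds near $z=0$, and hence for all $|z|<2^{-8}$ by analytic continuation.

The moment $\int_{\group{SU}(N)} f_w^n$ is a Laurent polynomial in $w$ with exponents in $[-n,n]$. It is invariant under $w \mapsto e^{2\pi i/N}w$, because the scalar $e^{2\pi i/N}$ belongs to $\group{SU}(N)$. For $n<N$ it is therefore constant, and equal to its average $\int_{\group{U}(N)}f^n$. It follows that $\sum_{n<N}\kappa_n(w)z^n=T_N$ for every $w$, and so
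\begin{equation*}
	Z_N = e^{T_N}\int_{\group{U}(1)} e^{R(w)} \dd w, \qquad R(w)=\sum_{n \geq N}\kappa_n(w)z^n.
\end{equation*}
For $|z| \leq 2^{-17}$ we have $|R(w)| \leq \eta := 2N^22^{-9N} \leq 2^{-8}$. The last integral is then within $2\eta$ of $1$. So it is nonzero, and its logarithm has modulus at most $4\eta \leq \frac14N^2e^{-N}$.
\end{proof}

\subsection{Hurwitz bound}
Set
\begin{equation*}
	h_{g,d} = \frac{1}{d!}\sum_{\alpha,\beta \vdash d}\mon_g(\alpha,\beta).
\end{equation*}
To bound these numbers, we choose complex eigenvalues which cancel all the signs in Theorem \ref{thm:Exact}.

\begin{prop}
\label{prop:Hurwitz}
For every $d \geq 1$, we have $\sum_{g=0}^\infty d^{-2g}h_{g,d} \leq 2^{14d}$.
\end{prop}

\begin{proof}
Take $N=d$, and define $A=\diag(a_1,\dots,a_N)$ by
\begin{equation*}
	\prod_{i=1}^N(1-a_ix) = \sum_{j=0}^N\binom{N+j-1}{j}x^j = (1-x)^{-N}+O(x^{N+1}).
\end{equation*}
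Taking logarithms shows that $\Tr A^j=-N$ for $1 \leq j \leq N$. For $|x| \leq 1/8$, this polynomial differs from $(1-x)^{-N}$ by at most
\begin{equation*}
	\sum_{j>N}4^j8^{-j} = 2^{-N} < (8/9)^N \leq |1-x|^{-N},
\end{equation*}
so it does not vanish there. Hence $\|A\| \leq 8$.

Let $K$ be the coefficient of $z^d$ in $\log I_N(A,A)$. Since $p_\alpha(A)=(-N)^{\ell(\alpha)}$ for all $\alpha \vdash d$, Theorem \ref{thm:Exact} gives $K=N^2\sum_g d^{-2g}h_{g,d}$. On the other hand, in the HCIZ case $f_w$ does not depend on $w$, so \eqref{eqn:Slices} bounds every coefficient of $\log I_N(A/8,A/8)$. This gives $64^{-d}K \leq 2^{8d}N^2$.
\end{proof}

\subsection{Topological expansion}
\begin{proof}[Proof of Theorem \ref{thm:Explicit}]
For both integrals, $E_{g,d}$ is a homogeneous polynomial in the eigenvalues, of degree at most $2d$. When these lie in the unit disc, the moduli of the terms defining $E_{g,d}$ sum to at most $h_{g,d}$, and $h_{g,d} \leq d^{2g}2^{14d}$ by Proposition \ref{prop:Hurwitz}. As $2^{14}\varepsilon<1$, the series $E_N^{(g)}$ converges absolutely and uniformly on a neighborhood of the closed polydisc, and is analytic there.

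By Theorem \ref{thm:Exact},
\begin{equation*}
	T_N-\sum_{g=0}^kN^{2-2g}E_N^{(g)}
	= \bigg( \sum_{\substack{md<N \\ g>k}}-\sum_{\substack{md \geq N \\ g \leq k}} \bigg) N^{2-2g}E_{g,d}\,z^{md}.
\end{equation*}
In both ranges of summation we have $(md/N)^{2g} \leq (md/N)^{2k+2}$, and therefore
\begin{equation*}
	N^{2-2g} \leq N^{-2k}(md)^{2k+2}d^{-2g}.
\end{equation*}
Sum over $g$ using Proposition \ref{prop:Hurwitz}, put $n=md$, and use $n^{2k+2} \leq (2k+2)!\,e^n$. We obtain
\begin{equation*}
	\bigg| T_N-\sum_{g=0}^kN^{2-2g}E_N^{(g)} \bigg|
	\leq \frac{1}{N^{2k}}\sum_{n=1}^\infty \frac{n^{2k+2}}{8^n}
	\leq \frac{e}{8-e}\cdot\frac{(2k+2)!}{N^{2k}}.
\end{equation*}
By Proposition \ref{prop:Truncation}, $Z_N \neq 0$ and
\begin{equation*}
	|\log Z_N-T_N| \leq \frac14N^2e^{-N} \leq \frac14\cdot\frac{(2k+2)!}{N^{2k}}.
\end{equation*}
Since $\frac{e}{8-e}+\frac14<1$, adding the last two estimates proves Theorem \ref{thm:Explicit}, and with it Theorem \ref{thm:Main}.
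\end{proof}

\begin{thebibliography}{99}

\bibitem{BE}
D. Bakry, M. \'Emery, \textit{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. \textbf{1123}, Springer, 1985, 177--206.

\bibitem{Boas}
R. P. Boas, \textit{Entire Functions}, Academic Press, 1954.

\bibitem{BG}
E. Br\'ezin, D. J. Gross, \textit{The external field problem in the large $N$ limit of QCD}, Phys. Lett. B \textbf{97} (1980), 120--124.

\bibitem{BK}
D. C. Brydges, T. Kennedy, \textit{Mayer expansions and the Hamilton-Jacobi equation}, J. Stat. Phys. \textbf{48} (1987), 19--49.

\bibitem{CGM}
B. Collins, A. Guionnet, E. Maurel-Segala, \textit{Asymptotics of unitary and orthogonal matrix integrals}, Adv. Math. \textbf{222} (2009), 172--215.

\bibitem{CS}
B. Collins, P. \'Sniady, \textit{Integration with respect to the Haar measure on unitary, orthogonal and symplectic group}, Comm. Math. Phys. \textbf{264} (2006), 773--795.

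\bibitem{GGN2}
I. P. Goulden, M. Guay-Paquet, J. Novak, \textit{Polynomiality of monotone Hurwitz numbers in higher genera}, Adv. Math. \textbf{238} (2013), 1--23.

\bibitem{GGN3}
I. P. Goulden, M. Guay-Paquet, J. Novak, \textit{Monotone Hurwitz numbers and the HCIZ integral}, Ann. Math. Blaise Pascal \textbf{21} (2014), 71--89.

\bibitem{GGN5}
I. P. Goulden, M. Guay-Paquet, J. Novak, \textit{On the convergence of monotone Hurwitz generating functions}, Ann. Comb. \textbf{21} (2017), 73--81.

\bibitem{GW}
D. J. Gross, E. Witten, \textit{Possible third-order phase transition in the large-$N$ lattice gauge theory}, Phys. Rev. D \textbf{21} (1980), 446--453.

\bibitem{GN}
A. Guionnet, J. Novak, \textit{Asymptotics of unitary multimatrix models: the Schwinger-Dyson lattice and topological recursion}, J. Funct. Anal. \textbf{268} (2015), 2851--2905.

\bibitem{GZ}
A. Guionnet, O. Zeitouni, \textit{Large deviations asymptotics for spherical integrals}, J. Funct. Anal. \textbf{188} (2002), 461--515.

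\bibitem{Hamilton}
R. S. Hamilton, \textit{Four-manifolds with positive curvature operator}, J. Differential Geom. \textbf{24} (1986), 153--179.

\bibitem{IZ}
C. Itzykson, J.-B. Zuber, \textit{The planar approximation. II}, J. Math. Phys. \textbf{21} (1980), 411--421.

\bibitem{Jucys}
A.-A. A. Jucys, \textit{Symmetric polynomials and the center of the symmetric group ring}, Rep. Math. Phys. \textbf{5} (1974), 107--112.

\bibitem{Nissim}
R. Nissim, \textit{$\group{U}(N)$ lattice Yang-Mills in the 't Hooft regime}, preprint, 2025.

\bibitem{Novak10}
J. Novak, \textit{Jucys-Murphy elements and the unitary Weingarten function}, Banach Center Publ. \textbf{89} (2010), 231--235.

\bibitem{Novak20}
J. Novak, \textit{On the complex asymptotics of the HCIZ and BGW integrals}, arXiv:2006.04304.

\bibitem{Novak22}
J. Novak, \textit{Topological expansion of oscillatory BGW and HCIZ integrals at strong coupling}, arXiv:2203.10746.

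\bibitem{SZZ}
H. Shen, R. Zhu, X. Zhu, \textit{A stochastic analysis approach to lattice Yang-Mills at strong coupling}, Comm. Math. Phys. \textbf{400} (2023), 805--851.

\bibitem{Stanley}
R. P. Stanley, \textit{Enumerative Combinatorics, Vol. 2}, Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
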